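# A short proof of the Hartl–Hüsken criterion for good reduction of Anderson motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartl and Hüsken proved that an Anderson $A$-motive has good reduction if and only if its completion at the residue characteristic comes from a local shtuka. They also proved that good models correspond to such local shtukas. We derive both statements from one observation: the local shtuka is the kernel of a power of Frobenius between two modules that exist before completion. Since completion is exact, the local shtuka descends. The proof uses only textbook commutative algebra.

## 1. The theorem and its history

Let $\mathbb F$ be a finite field with $q$ elements and characteristic $p$. Let $A$ be the ring of functions regular outside one closed point on a smooth projective geometrically irreducible curve over $\mathbb F$.

Let $\mathcal O\supset\mathbb F$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $L$ and residue field $k$. As in [HH], we assume $[k:k^p]<\infty$; this assumption is removed in §5. Let $c\colon A\to\mathcal O$ be an $\mathbb F$-algebra homomorphism, not necessarily injective, such that $\varepsilon=c^{-1}(\pi\mathcal O)$ is a maximal ideal. Put
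$$R=A\otimes_{\mathbb F}\mathcal O,\qquad I=\varepsilon R+\pi R,\qquad S=\varprojlim R/I^i .$$
Let $J\subset R$ be the ideal generated by all $a\otimes1-1\otimes c(a)$. The endomorphism $\sigma(a\otimes x)=a\otimes x^q$ of $R$ extends to $S$, $R[1/\pi]$ and $S[1/\pi]$.

A *Frobenius module* over one of these four rings is a finitely generated projective module $P$ with an injective linear map $F_P\colon\sigma^*P\to P$. We write $\tau(x)=F_P(x\otimes1)$, so that $\tau(rx)=\sigma(r)\tau(x)$.

* An *Anderson $A$-motive* over $L$ is a Frobenius module $M$ over $R[1/\pi]=A\otimes_{\mathbb F}L$ such that $\operatorname{coker}F_M$ is finite-dimensional over $L$ and killed by a power of $J$.
* A *model* of $M$ is a Frobenius module $N$ over $R$ with an isomorphism $\alpha\colon M\to N[1/\pi]$. It is *good* if $\operatorname{coker}F_N$ is finite free over $\mathcal O$ and killed by a power of $J$.
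* An (effective) *local shtuka* is a Frobenius module $P$ over $S$ such that $\operatorname{coker}F_P$ is finite free over $\mathcal O$ and killed by a power of $J$.

Isomorphisms of Frobenius modules are required to commute with $\tau$.

**Theorem** (Hartl–Hüsken [HH, Corollary 6.6]). *Let $M$ be an Anderson $A$-motive over $L$ with $J^d\operatorname{coker}F_M=0$, and put $V=M\otimes_{R[1/\pi]}S[1/\pi]$. The following are equivalent.*

1. *$M$ has a good model $(N,\alpha)$ with $J^d\operatorname{coker}F_N=0$.*
2. *There are a local shtuka $P$ with $J^d\operatorname{coker}F_P=0$ and an isomorphism $f\colon V\to P[1/\pi]$.*

*Moreover, $(N,\alpha)\mapsto(N\otimes_RS,\alpha\otimes1)$ is an equivalence from the category of good models of $M$ to the category of pairs $(P,f)$ consisting of a local shtuka $P$ and an isomorphism $f\colon V\to P[1/\pi]$. Morphisms in these categories are the isomorphisms compatible with $\alpha$, respectively with $f$.*

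The proof also shows that the conditions involving $J^d$ in (1) and (2) are automatic. It shows as well that a model is good exactly when $F_N$ is injective modulo $\pi$, which is the "weak sense" of [HH].

### Previous work

The theorem is the function field analogue of the criteria of Grothendieck and de Jong for abelian varieties. The analogue of the Néron–Ogg–Shafarevich criterion is due to Gardeyn [G1]. He also showed that a Drinfeld module has good reduction exactly when its motive does [G1, Theorem 8.1], so the theorem applies to Drinfeld modules.

The only earlier proof that I know is the one in [HH]. Its main obstacle is that an $S$-lattice in $V$ need not come from an $R$-lattice in $M$; see the example in [HH, Remark 5.4]. That proof has three stages.

* It passes to a rigid analytic motive, intersects it with $P$, and verifies in seven steps that the intersection is a good formal model [HH, Theorem 5.3].
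* It shows that completing this model gives back $P$. This is a determinant computation using Weierstrass division, factoriality and elementary divisors [HH, Corollary 5.5].
* It algebraizes the formal model. This uses Gardeyn's theorems [G2] on the existence of maximal models and their compatibility with analytification [HH, Propositions 6.2–6.4].

Gazda [Ga, §4] has since simplified the construction of maximal models.

### What is new

We prove directly that $P$ descends to $R$. Lemma 1 expresses $P$ in terms of any larger lattice and a single power of $\tau$. Proposition 2 observes that this expression commutes with completion. These two statements replace all three stages above, so no rigid geometry, maximal models or determinants are needed. The method also works for an arbitrary residue field.

Some ingredients have precedents. The uniqueness of good models is due to Gardeyn [G2, Proposition 2.13]. Working with arbitrary lattices and obtaining projectivity afterwards follows [Ga]. Constructing a canonical submodule by a Frobenius operation compatible with base change is a familiar idea in characteristic $p$; see Blickle [B]. No result of these papers, or of [HH], is used below.

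## 2. Standard facts

We use three facts about the rings. For the general theorems behind (a) and (b), see [M, §8 and Theorems 7.11 and 19.2].

**(a) Completion.** The ring $S$ is Noetherian and flat over $R$. On finitely generated $R$-modules, $I$-adic completion is exact and is given by $\widehat E=E\otimes_RS$.

By Krull's intersection theorem, the Noetherian domains $R$ and $R/\pi R=A\otimes_{\mathbb F}k$ embed in their completions $S$ and $S/\pi S$. Hence $R[1/\pi]\cap S=R$. Passing to direct summands of free modules, we get
$$N/\pi N\hookrightarrow\widehat N/\pi\widehat N\qquad\text{and}\qquad N=N[1/\pi]\cap\widehat N \tag{$*$}$$
for every finitely generated projective $R$-module $N$.

**(b) Duals.** The ring $R$ is smooth of relative dimension one over $\mathcal O$. It is therefore regular of dimension two, and has global dimension two. If $E$ is a finitely generated $R$-module, dualizing a presentation gives an exact sequence $0\to E^\vee\to R^m\to R^{m'}$. So $E^\vee=\operatorname{Hom}_R(E,R)$ is projective. Its formation commutes with flat base change.

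**(c) Frobenius.** The map $\mathrm{id}\otimes\mathrm{Frob}_q$ is injective on $U\otimes_{\mathbb F}k$ for every $\mathbb F$-vector space $U$. Hence $\sigma$ is injective on $R/\pi R$ and on $S/\pi S=\varprojlim\,(A/\varepsilon^i)\otimes_{\mathbb F}k$.

Since $\mathcal O\cong k[[\pi]]$ and $[k:k^p]<\infty$, the Frobenius of $\mathcal O$ is a finite ring homomorphism. So is its base change $\sigma\colon R\to R$.

## 3. Good lattices descend

Let $B$ be $R$ or $S$, and let $W$ be a Frobenius module over $B[1/\pi]$. A *lattice* in $W$ is a finitely generated $B$-submodule $\Lambda$ with $\Lambda[1/\pi]=W$. Any two lattices $\Lambda,\Lambda'$ satisfy $\Lambda\subset\pi^{-a}\Lambda'$ for large $a$.

Call a lattice $P$ *good* if it is projective, $\tau P\subset P$, and $F_P\colon\sigma^*P\to P$ is injective modulo $\pi$.

**Lemma 1.** *Let $P$ be a good lattice and let $\Lambda$ be a lattice with $P\subset\Lambda\subset\pi^{-a}P$. If $q^n>a$, then*
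$$P=\{x\in W:\ \tau^nx\in\Lambda\}.$$
*In particular, $W$ has at most one good lattice.*

*Proof.* Modulo $\pi$, the map $x\mapsto x\otimes1$ from $P$ to $\sigma^*P$ is injective, by (c) and the projectivity of $P$. So is $F_P$. Hence $\tau$ is injective on $P/\pi P$.

If $x\in P$, then $\tau^nx\in P\subset\Lambda$. If $x\notin P$, write $x=\pi^{-j}y$ with $j\ge1$ and $y\in P\smallsetminus\pi P$. Then
$$\tau^nx=\pi^{-jq^n}\tau^ny,\qquad \tau^ny\in P\smallsetminus\pi P.$$
Since $jq^n>a$, this element is not in $\pi^{-a}P$, and so not in $\Lambda$.

If $P$ and $P'$ are both good, the formula with $\Lambda=P+P'$ and large $n$ gives $P=P'$. ∎

Now let $M$ be any Frobenius module over $R[1/\pi]$, and put $V=M\otimes_RS$. By flatness, $V$ is a Frobenius module over $S[1/\pi]$, and the completion of a lattice in $M$ is a lattice in $V$.

**Proposition 2.** *The good lattices in $V$ are exactly the completions of the good lattices in $M$.*

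*Proof.* The completion of a good lattice is good, because $S$ is flat over $R$. Conversely, let $P$ be a good lattice in $V$.

*Step 1: $P$ is a kernel.* Choose any lattice $\Lambda$ in $M$, and scale it by a power of $\pi$ so that $P\subset\widehat\Lambda$. Choose $n$ so large that Lemma 1 applies to $P\subset\widehat\Lambda$. As $\Lambda$ is finitely generated, there is $b\ge0$ with $\tau^n\Lambda\subset\pi^{-b}\Lambda$. By Lemma 1,
$$P=\ker\bigl(\tau^n\colon\widehat\Lambda\to\pi^{-b}\widehat\Lambda/\widehat\Lambda\bigr).$$
Form the same kernel before completion:
$$E=\ker\bigl(\tau^n\colon\Lambda\to\pi^{-b}\Lambda/\Lambda\bigr).$$
This is a lattice in $M$, because $\pi^b\Lambda\subset E\subset\Lambda$.

*Step 2: $\widehat E=P$.* Put $Q=\pi^{-b}\Lambda/\Lambda$, and let $Q'$ be the group $Q$ with $r\in R$ acting as $\sigma^n(r)$. Then
$$0\longrightarrow E\longrightarrow\Lambda\xrightarrow{\ \tau^n\ }Q'$$
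is an exact sequence of $R$-modules. The module $Q'$ is finitely generated because $\sigma$ is finite. So the sequence remains exact after completion.

The $I$-adic topologies of $Q'$ and $Q$ coincide, since
$$I^{q^n}\subset\sigma^n(I)R=(\varepsilon,\pi^{q^n})\subset I.$$
Thus the completion of $Q'$ is the group $\widehat Q=\pi^{-b}\widehat\Lambda/\widehat\Lambda$. The completed map $\widehat\Lambda\to\widehat Q$ is the map $\tau^n$ of Step 1, because both are continuous and they agree on $\Lambda$. Taking kernels gives $\widehat E=P$.

*Step 3: the double dual of $E$ is good.* The module $N=E^{\vee\vee}$ is projective by (b). The natural map $E\to N$ becomes an isomorphism over $R[1/\pi]$ and over $S$, because $E[1/\pi]=M$ and $\widehat E=P$ are projective. So $N$ is a projective lattice in $M$ with $\widehat N=P$.

By $(*)$ we have $N=M\cap P$, so $N$ is stable under $\tau$. By $(*)$ applied to $\sigma^*N$ and $N$, the map $F_N\bmod\pi$ is a restriction of the injective map $F_P\bmod\pi$. Hence $N$ is good. ∎

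## 4. Proof of the theorem

It remains to match the definitions of §1 with good lattices. Let $(B,W)$ be $(R,M)$ or $(S,V)$. In both cases $J^d$ kills $\operatorname{coker}F_W$.

In both cases we also have $B/JB=\mathcal O$. For $R$ this follows from the definition of $J$. For $S$ it follows by completing, since $I$ maps onto $\pi\mathcal O$. As $J$ is finitely generated, $B/J^dB$ is therefore a finite $\mathcal O$-module.

Let $P$ be a projective $\tau$-stable lattice in $W$, and put $D=\operatorname{coker}F_P$. The map $F_P$ is injective, being a restriction of $F_W$. Apply the snake lemma to multiplication by $\pi$ on $0\to\sigma^*P\to P\to D\to0$. It gives
$$\ker(F_P\bmod\pi)\cong\{x\in D:\pi x=0\}.$$
If $D$ is free over $\mathcal O$, it follows that $P$ is good. Conversely, if $P$ is good, then $D$ embeds in $D[1/\pi]=\operatorname{coker}F_W$. So $D$ is killed by $J^d$, and is therefore finite over $\mathcal O$. Being torsion-free, it is free.

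Consequently, good models $(N,\alpha)$ give good lattices $\alpha^{-1}(N)\subset M$, and pairs $(P,f)$ give good lattices $f^{-1}(P)\subset V$. Every good lattice arises in this way, and the cokernels are automatically killed by $J^d$. The equivalence of (1) and (2) is now Proposition 2.

By Lemma 1, any two objects of either category give the same lattice, so there is exactly one morphism from one to the other. The completion functor is therefore fully faithful. By Proposition 2 it is essentially surjective. ∎

## 5. Complements

The proof of the theorem is complete, and does not depend on this section.

**Freeness.** The introduction of [HH] asks local shtukas to be free over $S$, while [HH, Definition 5.1] asks them to be locally free. The theorem holds with either convention. Indeed, $S$ is semilocal and $\widehat N$ is projective of constant rank, so $\widehat N$ is free.

**Analytic motives.** Let $R'$ be the $\pi$-adic completion of $R$. It is Noetherian, $\pi$ is a nonzerodivisor in its Jacobson radical, and $R'/\pi R'=A\otimes_{\mathbb F}k$ is a Dedekind domain. So $R'$ is a regular domain of dimension two. Its $I$-adic completion is $S$, and $R'/JR'=\mathcal O$. Completing the finite map $\sigma\colon R\to R$ shows that $\sigma$ is finite on $R'$.

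Thus §§2–4 apply with $R'$ in place of $R$. This gives the analytic versions of the theorem, [HH, Theorem 5.3 and Corollary 5.5].

**Arbitrary residue fields.** *Proposition 2 and the theorem hold without the assumption $[k:k^p]<\infty$.*

*Proof.* The assumption was used only in Step 2, to show that $\widehat E=P$. In Step 1 we may choose $\Lambda$ projective, by starting from the double dual of any lattice.

For any $R$-module $Q$, define $Q'$ as in Step 2, and consider
$$\theta_Q\colon Q'\otimes_RS\to Q\otimes_RS,\qquad y\otimes s\mapsto y\otimes\sigma^n(s).$$
Take $Q=\pi^{-b}\Lambda/\Lambda$. By flatness, $\widehat E$ is the kernel of $\tau^n\otimes1\colon\widehat\Lambda\to Q'\otimes_RS$. By Step 1, $P$ is the kernel of $\theta_Q\circ(\tau^n\otimes1)$. So it suffices to prove that $\theta_Q$ is injective.

The source and target of $\theta_Q$ are exact functors of $Q$. Our $Q$ is an iterated extension of copies of $\Lambda/\pi\Lambda$, which is a direct summand of a finite free $R/\pi R$-module. We may therefore assume $Q=R/\pi R$. In that case $\theta_Q$ is the map
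$$k\otimes_{\sigma^n,k}S/\pi S\to S/\pi S,\qquad\lambda\otimes s\mapsto\lambda\,\sigma^n(s).$$
It is injective if $\sigma^n$ preserves $k$-linear independence in $S/\pi S$.

Finitely many independent elements of $S/\pi S$ remain independent in $(A/\varepsilon^i)\otimes_{\mathbb F}k$ for some $i$, since their spaces of relations decrease to zero. In an $\mathbb F$-basis of $A/\varepsilon^i$, the map $\sigma^n$ raises each coordinate to the power $q^n$. It therefore takes a nonzero maximal minor to a nonzero maximal minor. ∎
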